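\documentclass[12pt]{article}
\usepackage{fullpage,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\def\F{\mathbb{F}}
\def\E{\mathbb{E}}
\def\bits{\{0,1\}}
\def\poly{\mathrm{poly}}
\def\Ber{\mathrm{Ber}}
\def\cO{\mathcal{O}}
\def\Inv{\mathsf{Inv}}
\def\Embed{\mathsf{Embed}}
\def\Move{\mathsf{Move}}
\def\Read{\mathsf{Read}}

\begin{document}

\title{Capacity achieving rewriting codes from approximate counting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a Monte Carlo construction of a polynomial time hash function
$h:\bits^n\to\bits^n$ that can be inverted on any set $S\subseteq\bits^n$ whose
intersections with subcubes can be approximately counted. Given a message of length
$\log|S|-n^{3/4+\epsilon}$, a polynomial time algorithm finds $x\in S$ such that $h(x)$ begins with
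the message. The function does not depend on $S$, and one choice of it serves exponentially many
sets without error. Consequently, every memory whose write constraint can be approximately counted
has efficient zero-error codes that approach its capacity at a polynomial speed. Write-once,
write-efficient and rank modulation memories are special cases. We also show that any method that
uses the counting algorithm as a black box must lose $\Omega(\sqrt{n/\log n})$ bits.
\end{abstract}

\section{Introduction}

The write-once memory (WOM) of Rivest and Shamir \cite{RS82} consists of $n$ binary cells that may
change from $0$ to $1$ but never back. It is the best known example of a memory in which the current
content restricts the next one. Other examples limit the number of cells that may change
\cite{AZ89}, forbid changing two adjacent cells \cite{CZ93}, or store a permutation and limit how
far each rank may move \cite{EYJB15}.

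The coding problem is the same in all these models. The writer sees the current content, which
determines a set $S$ of words that it may write. The reader sees only the new word $x$ and applies
a fixed function $h$ to it. To store a message $y$, the writer has to solve
\begin{equation}\label{eq:problem}
h(x)=y,\qquad x\in S .
\end{equation}
At most $\log|S|$ bits can be stored,\footnote{Logarithms are to base $2$ unless we write $\ln$.} and
a random function $h$ comes within $O(\log n)$ bits of this bound. The difficulty is to come close
to the bound with a function for which \eqref{eq:problem} can be solved efficiently.

Shpilka \cite{Shp12} gave explicit $t$-write WOM codes that approach the capacity $\log(t+1)$, with
a block length exponential in the inverse of the gap to capacity. He singled out the efficient
solution of \eqref{eq:problem} as the main obstacle to shorter codes, and asked for seedless
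extractors that can be efficiently inverted on sources having a known structure. The property that
the codes need is that $h$ maps each source onto the whole message space and that preimages can be
found. Such an $h$ is called an invertible zero-error disperser \cite{GS12}.

In this work we show that the ability to count is structure enough. The source need not be a
product, or linear, or symmetric. We use the following two definitions. For
$\rho\in\{0,1,*\}^n$, let $S_\rho$ be the set of words in $S$ that agree with $\rho$ wherever $\rho$
is not $*$.

\begin{definition}
A \emph{counting oracle} for $S\subseteq\bits^n$ is a function $\cO$ on $\{0,1,*\}^n$, whose values
are rational numbers of $\poly(n)$ bits, such that for every $\rho$
\[
(1-n^{-2})|S_\rho|\le \cO(\rho)\le(1+n^{-2})|S_\rho| .
\]
\end{definition}

\begin{definition}
A \emph{memory} is a relation $w\to x$ on $\bits^n$ together with an initial word $w_0$. A
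\emph{schedule} with sizes $m_1,\ldots,m_t$ is a sequence of sets
$X_0=\{w_0\},X_1,\ldots,X_t\subseteq\bits^n$ such that for every $j$ and every $w\in X_{j-1}$ the set
\[
S(j,w)=\{x\in X_j \mid w\to x\}
\]
has at least $2^{m_j}$ elements. The schedule is \emph{tractable} if a randomized polynomial time
algorithm, given $j,w,\rho$, estimates $|S(j,w)_\rho|$ within a factor $1\pm n^{-2}$ with
probability at least $3/4$.
\end{definition}

A zero-error code stores $m_j$ bits in round $j$ if, from every word reachable in $j-1$ rounds,
every message of $m_j$ bits can be written and then read from the new word and the round number.
Any such code, efficient or not, gives a schedule with the same sizes: let $X_j$ be the set of words
reachable in $j$ rounds. Thus no code does better than the best schedule.

\subsection{Our results}

Our main theorem solves \eqref{eq:problem} for arbitrary sets.

\begin{theorem}\label{thm:main}
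For all constants $\epsilon>0$ and $c\geq 1$ there is a family of functions
$h_R:\bits^n\to\bits^n$, indexed by strings $R$ of length $\poly(n)$ and computable in polynomial
time, and a deterministic polynomial time oracle algorithm $\Inv$, such that the following holds for
large $n$. Let $S\subseteq\bits^n$, let $\cO$ be a counting oracle for $S$, and let $y\in\bits^m$,
where
\[
m\le\log|S|-n^{3/4+\epsilon}.
\]
Then, for all but a $2^{-n^c}$ fraction of the strings $R$, $\Inv^{\cO}(R,y)$ returns a word $x\in S$
such that $y$ is a prefix of $h_R(x)$.
\end{theorem}

The failure probability is small enough for a union bound over all messages and any family of
$2^{\poly(n)}$ oracles, for example all those computed by circuits of a given polynomial size. Almost
every $R$ therefore gives a seedless invertible zero-error disperser for the whole family. For
memories this means that every tractable schedule is realized by an efficient code.

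\begin{theorem}\label{thm:codes}
Fix $\epsilon>0$, and consider a tractable schedule with sizes $m_1,\ldots,m_t$, where $t\le 2^n$
and $n$ is large. A randomized polynomial time algorithm outputs, with probability at least
$1-2^{-n}$, a zero-error code that stores at least $m_j-n^{3/4+\epsilon}$ bits in round $j$. Its
encoding and decoding are deterministic and take polynomial time.
\end{theorem}

For WOM this gives codes within $\gamma$ of any point of the capacity region at block length
$O((t/\gamma)^{4+\epsilon})$. The theorem also covers constraints that have no product structure.
For example, the changed cells may be required to form a matching in a given graph, or an
independent set of a given matroid. In rank modulation, an arbitrary matrix may specify the allowed
changes of rank. Section~\ref{sec:codes} gives the details.

Finally, we show that a polynomial loss in Theorem~\ref{thm:main} is unavoidable, and that the
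freedom to fix coordinates in any order is essential. A \emph{prefix query} is a query that fixes
exactly the first few coordinates.

\begin{theorem}\label{thm:lower}
For every $c\ge1$ there is $\beta>0$ such that for large $n$ there is an $m$ with the following
property. Take any distribution over functions $h:\bits^n\to\bits^m$ and any algorithm that knows $h$,
has unlimited running time, and makes at most $n^c$ queries. Then there are a set $S$, a counting
oracle for $S$ and a message $y$, with
\[
\log|S|\ge m+\beta\sqrt{n/\log n},
\]
for which the algorithm solves \eqref{eq:problem} with probability less than $1/2$. For algorithms
that make only prefix queries, the statement holds with $\beta n/\log n$ in place of
$\beta\sqrt{n/\log n}$.
\end{theorem}

\subsection{Comparison to the brute force scheme}

A counting oracle lets us sample from $S$ \cite{JVV86}, so we can solve \eqref{eq:problem} for a
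random $h$ by drawing about $2^m$ samples. To get polynomial time one can cut the word into short
pieces and search in each piece separately. This is how the codes of \cite{Shp12} work, and it is
also how rejection sampling is used in steganography \cite{HLA02,DIRR09}. Each search controls only
$O(\log n)$ bits and wastes some of the entropy of its piece, so the gap to capacity decreases no
faster than about $1/\log n$. The second part of Theorem~\ref{thm:lower} says that no black-box
method that works from left to right does better. Theorem~\ref{thm:main} reduces the gap to
$n^{-1/4+\epsilon}$.

\subsection{Comparison to earlier works}

Efficient capacity achieving codes have mostly been found for one kind of source at a time. Gabizon
and Shaltiel \cite{GS12} treat affine sources, and hence memories with stuck cells. Shpilka
\cite{Shp12} treats WOM, and Chee, Kiah, Vardy and Yaakobi \cite{CKVY20} shorten the block length for
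two writes. Building on \cite{KU10}, polar codes were applied to WOM by Burshtein and Strugatski
\cite{BS13}, to write-efficient memories by Li and Jiang \cite{LJ13}, and to rank modulation by En
Gad, Yaakobi, Jiang and Bruck \cite{EYJB15}. These polar schemes have a small probability of failure,
and each is designed for a particular memoryless distribution. For general sources, Trevisan and
Vadhan \cite{TV00} showed that a function with polynomial independence is a seedless extractor for
all distributions sampled by small circuits, but their result gives no way to invert it. We know of
no earlier efficient solution of \eqref{eq:problem} with loss $n^{1-\Omega(1)}$ for general sets with
a counting oracle.

In one respect our result is weaker than that of \cite{Shp12}. The codes there are explicit, while
ours depend on a string $R$ that is drawn at random once and then fixed. Also, we prove that $h_R$ is
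a disperser and make no claim that it is an extractor.

The proof uses two known tools. The first is source polarization \cite{Ari10} with large random
kernels. Lemma~\ref{lem:kernel} is a version of the analysis of Guruswami, Riazanov and Ye
\cite{GRY22}, who extended the work of Fazeli, Hassani, Mondelli and Vardy \cite{FHMV21}. Its separate
treatment of the two extreme cases follows \cite{BGNRS18}. We include a proof of the form that we
need. The second tool is the pinning lemma \cite{Mon08,RT12}, by which fixing random coordinates
makes the other coordinates weakly correlated. Anari, Gao and Rubinstein \cite{AGR24} used it to
sample in parallel from a counting oracle. From their work we take the idea of guessing a batch of
coordinates from their marginals and then correcting the guesses by a coupling.

\subsection{Notation}

We write $[n]=\{1,\ldots,n\}$ and $a_+=\max(a,0)$. The binary entropy function is $H$, and $\Ber(q)$ is
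the distribution of a bit that equals $1$ with probability $q$. For a vector $q$, $\Ber(q)$ is the
product of the distributions $\Ber(q_j)$. The first $r$ entries of a vector $u$ are $u_{\le r}$. If
$u$ is a string of length at most $n$, then $S_u$ is the set of words in $S$ that begin with $u$. We
assume throughout that $n$ is large, and we ignore rounding where it does not matter.

\section{Inverting a hash function with a counting oracle}

\subsection{Our approach}

Let us first allow the writer to send the reader a short \emph{record} in addition to $x$. We remove
the record at the end.

Suppose that the writer has to produce $B$ independent bits whose biases only it knows. Polarization
gives a linear change of variables after which nearly every bit, given the previous ones, is almost
uniform or almost determined. The writer puts message bits in the uniform positions. The positions
are organized in a tree, and with large kernels only about $\sqrt B$ nodes of the tree are undecided.
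The record can therefore tell the reader where the message is, and the reader never needs the biases.

The coordinates of a general set are not independent. We visit them in a random order, in batches of
size $B$. For each batch we act as if the coordinates were independent with their current marginals,
and use the scheme above to propose values. We then go through the batch and change a few of the
proposed values, so that the result has the true conditional distribution. The changed positions go
into the record. Because the distribution is the true one, every marginal is a bounded martingale, and
so it cannot move much in a typical batch. The total number of changes is about $\sqrt{nB}$. The
polarization costs about $(n/B)\sqrt B$. Taking $B\approx\sqrt n$ makes both about $n^{3/4}$.

We stop when the message has been written, at which point the set of remaining words still has
entropy somewhat larger than the length of the record. We store the record in this remaining entropy,
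as a linked list. The list wastes $O(\log n)$ bits for each bit that it stores, which we can afford.
It needs no record of its own.

\subsection{Hash functions}

We use two families of hash functions. The first one stores the linked list.

\begin{lemma}\label{lem:list}
Fix $c\geq1$ and let $K=n^{c+3}$. There is a random function $f$, described by $\poly(n)$ random
bits, and a polynomial time algorithm $\Read_f:\bits^n\to\bits^*$, with the following property. For
every set $S$ and counting oracle for it, with probability at least $1-2^{-n^c-1}$ over $f$, a
deterministic polynomial time oracle algorithm finds $x\in S$ with $\Read_f(x)=\sigma$ for any given
string $\sigma$ that satisfies $(|\sigma|+1)\log(4K)\le\log|S|$.
\end{lemma}

\begin{proof}
Let $b=\lceil\log(n+1)\rceil$. Let $f$ be a $K$-wise independent function from strings of length at
most $n$ to $\bits^{b+1}$, obtained by truncating the values of a random polynomial of degree less than
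$K$ over $\F_{2^{n+1}}$. We view $f(u)$ as a $b$-bit pointer and one data bit. The algorithm $\Read_f$
starts at $x$ and follows the pointers. When the pointer $j$ of the current prefix is positive and
smaller than the length of that prefix, it moves to $x_{\le j}$. Otherwise it stops. It returns the
data bits of the proper prefixes that it visited, from the shortest to the longest.

For every string $u$ with $|S_u|\ge4K$ we define two lists of $K$ distinct strings. The first is
built from the set $\{u0,u1\}$. We repeat the following $K$ times: choose the member with the largest
oracle value, put it on the list, and replace it by its two one-bit extensions. At each choice there
are at most $K+1$ members and they partition $S_u$. Hence every listed string $v$ has
$|S_v|\ge|S_u|/(2K)\ge2$, and in particular $|u|<|v|<n$. The second list consists of the first $K$
words of $S_u$ in lexicographic order. Depth first search finds them, since the oracle vanishes
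exactly on empty sets. Neither list depends on $f$.

Say that $f$ succeeds at $u$ if it takes both values $(|u|,0)$ and $(|u|,1)$ on the first list, and the
value $(|u|,0)$ on the second. A given value is missed on a given list with probability
$(1-2^{-b-1})^K\le e^{-K/(4n+4)}$. By the union bound, $f$ succeeds at every $u$ except with
probability $3\cdot2^{n+1}e^{-K/(4n+4)}\le2^{-n^c-1}$.

In that case, start with the empty string $u_0$. For $r=1,\ldots,|\sigma|$ choose $u_r$ on the first
list of $u_{r-1}$ with $f(u_r)=(|u_{r-1}|,\sigma_r)$. Then choose $x$ on the second list of
$u_{|\sigma|}$ with $f(x)=(|u_{|\sigma|}|,0)$. All these lists exist, because
$|S_{u_r}|\ge|S|/(2K)^r\ge4K$. By construction, $\Read_f(x)=\sigma$.
\end{proof}

The second family consists of the invertible $k\times k$ matrices over $\F_2$, where $k$ is a large
constant. For a uniformly random such matrix $G$ and a fixed $w\neq0$,
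\begin{equation}\label{eq:universal}
\Pr[(Gw)_{\le r}=0]\le2^{-r},\qquad
\Pr[w\text{ is in the span of the first $k-r$ rows of }G]\le2^{-r}.
\end{equation}
A \emph{biased bit} is a random pair $(q,Z)$ in which $q\in[0,1]$ takes finitely many values and,
given $q$, $Z$ has distribution $\Ber(q)$. Its \emph{entropy} is $\theta=\E H(q)$. Take $k$ independent
copies of a biased bit, write them as vectors $q$ and $Z$, and put $U=GZ$. For fixed $G$ and $a\in[k]$,
the pair
\[
\bigl(\Pr[U_a=1\mid q,U_{\le a-1}],\;U_a\bigr)
\]
is again a biased bit. Denote its entropy by $\theta_a$. The chain rule gives $\sum_a\theta_a=k\theta$.

\begin{lemma}\label{lem:kernel}
Let $0<\alpha<1/2$ and $\phi(\theta)=\min(\theta,1-\theta)^\alpha$. If $k$ is large enough in terms
of $\alpha$, then for every biased bit
\[
\E_G\sum_{a=1}^k\phi(\theta_a)\le k^{1/2+4\alpha}\phi(\theta).
\]
\end{lemma}

\begin{proof}
Given $q$, let $P$ be the distribution of $Z$ and let $P_r$ be the distribution of $U_{\le r}$. By the
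chain rule, for fixed $G$,
\[
A_r:=\sum_{a\le r}(1-\theta_a)=\E\log\bigl(2^rP_r(U_{\le r})\bigr),\qquad
A'_r:=\sum_{a>r}\theta_a=\E\log\frac{P_r(U_{\le r})}{P(Z)} .
\]
The second quantity is the entropy of $Z$ given $q$ and $U_{\le r}$. Put
$\delta=\min(\theta,1-\theta)$.

\medskip\noindent\emph{Case 1: $\delta\ge k^{-2}$.} Let $W=-\log P(Z)$. For fixed $q$ and $z$,
\eqref{eq:universal} gives $\E_GP_r((Gz)_{\le r})\le P(z)+2^{-r}$. By Jensen's inequality,
\[
\E_GA_r\le\E\log(1+2^{r-W}),\qquad \E_GA'_r\le\E\log(1+2^{W-r}).
\]
The variable $W$ is a sum of $k$ independent nonnegative terms of mean $\theta$, each exceeding $s$
with probability at most $2^{1-s}$. Therefore $V=|W-k\theta|$ satisfies $\E V^{2g}\le C_gk^g$ for every
positive integer $g$, where $C_g$ depends only on $g$. Let $\Delta=k^{1/2+\alpha}$. Separating the
cases $V\le\Delta$ and $V>\Delta$, we get
\[
\E\log(1+2^{V-2\Delta})\le 2^{1-\Delta}+\frac{2\,\E V^{2g}}{\Delta^{2g-1}}
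\le2^{1-\Delta}+2C_g\Delta k^{-2g\alpha}\le k^{-1/\alpha},
\]
when $g$ and then $k$ are large enough. It follows that $\E_G(1-\theta_a)\le k^{-1/\alpha}$ for
$a\le k\theta-2\Delta$, and that $\E_G\theta_a\le k^{-1/\alpha}$ for $a-1\ge k\theta+2\Delta$. By
concavity, each such $a$ has $\E_G\phi(\theta_a)\le1/k$. There are at most $4\Delta+2$ other indices, so
the sum is at most $4\Delta+3\le k^{1/2+2\alpha}$. This suffices, as $\phi(\theta)\ge k^{-2\alpha}$.

\medskip
In the remaining two cases $\delta<k^{-2}$. Let $r=\lfloor\sqrt k\rfloor$. We will show that all but
$r$ of the indices satisfy $\E_G\min(\theta_a,1-\theta_a)\le k^{-1/\alpha}\delta$. Every index satisfies
$\min(\theta_a,1-\theta_a)\le k\delta$, so the sum will be at most
$r(k\delta)^\alpha+\delta^\alpha\le k^{1/2+4\alpha}\delta^\alpha$.

\medskip\noindent\emph{Case 2: $\theta=1-\delta$.} By Jensen's inequality and Parseval's identity,
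\[
A_{k-r}\le\E_q\log\Bigl(2^{k-r}\sum_uP_{k-r}(u)^2\Bigr)
=\E_q\log\Bigl(1+\sum_{w}\prod_{j:\,w_j=1}(1-2q_j)^2\Bigr),
\]
where $w$ runs over the nonzero vectors spanned by the first $k-r$ rows of $G$. Pinsker's inequality
implies
\begin{equation}\label{eq:pinsker}
(1-2p)^2\le2(1-H(p))\qquad(0\le p\le 1).
\end{equation}
Using \eqref{eq:universal} and $\log(1+s)\le2s$, we obtain
\[
\E_GA_{k-r}\le2^{1-r}\bigl((1+2\delta)^k-1\bigr)\le8k2^{-r}\delta\le k^{-1/\alpha}\delta .
\]

\medskip\noindent\emph{Case 3: $\theta=\delta$.} Fix an integer $g\ge8+2/\alpha$. Each $Z_j$ differs from
its more likely value, given $q_j$, with probability $\E\min(q_j,1-q_j)\le\delta$. The probability $\pi$
that at least $g$ coordinates do so is at most $(k\delta)^g\le\delta^{g/2}$. Call $G$ bad if its first
$r$ rows annihilate a nonzero vector of weight less than $2g$. By \eqref{eq:universal} this has
probability at most $k^{2g}2^{-r}$. For bad $G$ we use $A'_r\le k\delta$. For other $G$, the vector $Z$
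can be recovered from $q$ and $U_{\le r}$ with error probability at most $\pi$. Fano's inequality then
gives
\[
A'_r\le H(\pi)+k\pi\le(k+2)\sqrt\pi\le(k+2)k^{2-g/2}\delta .
\]
Altogether, $\E_GA'_r\le\bigl(k^{2g+1}2^{-r}+(k+2)k^{2-g/2}\bigr)\delta\le k^{-1/\alpha}\delta$.
\end{proof}

\subsection{The basic construction}

We now write a message into independent bits whose biases are unknown to the reader. We need a way
of changing the bias of a bit. Given a bit $z$ and $q,p\in[0,1]$, the operation $\Move(z,q,p)$ draws
$\xi$ uniformly from $[0,q)$ if $z=1$ and from $[q,1)$ if $z=0$, and returns $1$ exactly when $\xi<p$.
This amounts to tossing one biased coin. If $z$ has distribution $\Ber(q)$, then $\xi$ is uniform in
$[0,1)$. The result then has distribution $\Ber(p)$ and differs from $z$ with probability $|p-q|$.

Fix $\alpha$ and $k$ as in Lemma~\ref{lem:kernel}, and let $B=k^d$. Attach an independent random
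invertible matrix $G_v$ to each internal node $v$ of the complete $k$-ary tree of depth $d$. Message
bits are read from a \emph{tape}, from left to right.

\paragraph{The procedure $\Embed(v,q)$:} The input is a node $v$ at depth $i$ and a vector
$q\in[0,1]^N$, where $N=B/k^i$. The output is a word $z\in\bits^N$. The procedure takes the first of
the following options that applies.
\begin{itemize}
\item {\bf Sample:} If $\sum_jH(q_j)\le1$, draw $z$ from $\Ber(q)$. This always applies when $N=1$.
\item {\bf Copy:} If $\sum_j|q_j-1/2|\le1$, read the next $N$ bits $u_1,\ldots,u_N$ of the tape and
put $z_j=\Move(u_j,1/2,q_j)$.
\item {\bf Split:} Divide the coordinates into $N/k$ groups of size $k$. For group $g$, let $Z^g$ be a
vector of independent bits with the biases of that group, and let $U^g=G_vZ^g$. We choose values $u^g$
for the vectors $U^g$, one entry at a time. For $a=1,\ldots,k$, call $\Embed$ on the $a$th child of
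$v$ with the vector
\[
\Bigl(\Pr\bigl[U^g_a=1\mid U^g_{\le a-1}=u^g_{\le a-1}\bigr]\Bigr)_{g\in[N/k]},
\]
and let $(u^g_a)_{g\in[N/k]}$ be the result. Return the word whose $g$th group is $G_v^{-1}u^g$.
\end{itemize}
The \emph{record} of a run lists the option taken in each call. For each copy it also lists the
positions at which $z_j\ne u_j$. We write it in a self-delimiting way, with $O(\log B)$ bits for each
call and each position.

The procedure takes polynomial time for rational $q$. Indeed, each conditional probability is a ratio
of sums of at most $2^k$ products, and the bit length of the denominators grows by a factor of at most
$k$ per level, hence by a factor of at most $B$ overall.

\begin{lemma}\label{lem:basic}
Run $\Embed$ at the root on $q\in[0,1]^B$, with a uniformly random tape. Let $z$ be the output, $\ell$ the
number of tape bits read, and $\tau$ the record.
\begin{enumerate}
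\item For all fixed $q$ and matrices, $z$ has distribution $\Ber(q)$. Given the run, the unread part of
the tape is uniform.
\item The bits that were read can be computed in polynomial time from $z$, $\tau$ and the matrices.
\item Suppose that $q_1,\ldots,q_B$ are independent, identically distributed with finite support, and
independent of the matrices and the tape. If $B$ is large enough in terms of $\alpha$ and $k$, then
\[
\E|\tau|+\E\Bigl(\sum_jH(q_j)-\ell\Bigr)_+\le B^{1/2+7\alpha}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The procedure never looks at unread bits, so they remain uniform. The distribution of $z$ is clearly
correct for a sample or a copy. In a split, induction shows that the entries $u^g_a$, given the earlier
entries, are independent and have the correct conditional distributions. So the vectors $u^g$ are
independent and distributed as the $U^g$. This proves the first item. For the second item, follow the
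record from the root. At a split, multiplying each group by $G_v$ recovers the outputs of the children.
At a copy, flipping the listed positions recovers the tape bits.

For the third item we first count the calls. Define vectors $q^v,z^v$ for \emph{all} nodes $v$,
starting from $q,z$ at the root and applying the formulas of the split at every internal node. They are
functions of $q$, $z$ and the matrices. At a node that the procedure visits, they equal its input and
output. Condition on the matrices. By the first item and induction on the depth, the pairs
$(q^v_j,z^v_j)$ are independent copies of one biased bit. Its entropy $\theta_v$ depends only on the
matrices at the proper ancestors of $v$. Applying Lemma~\ref{lem:kernel} level by level gives
\[
\sum_v\E\,\phi(\theta_v)\le\sum_{i=0}^dk^{i(1/2+4\alpha)}\le(d+1)B^{1/2+4\alpha}.
\]
A split at $v$ requires both $\sum_jH(q^v_j)>1$ and $\sum_j|q^v_j-1/2|>1$. By \eqref{eq:pinsker},
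$\E|q^v_j-1/2|\le\sqrt{1-\theta_v}$. Markov's inequality therefore bounds the probability of a split at
$v$, given the matrices, by
\[
\min\bigl(1,\;B\theta_v,\;B\sqrt{1-\theta_v}\bigr)\le B^{2\alpha}\phi(\theta_v).
\]
Every split makes $k$ calls, so the expected number of calls is $O(B^{1/2+6\alpha}\log B)$. Given the
history, a copy lists at most one position in expectation. Hence $\E|\tau|=O(B^{1/2+6\alpha}\log^2B)$.

It remains to bound the number of bits read. Let $I_v$ be minus the logarithm of the probability of
$z^v$ under $\Ber(q^v)$. At a split, $I_v$ is the sum of the values at the children, by the chain rule.
So $I_{\rm root}$ is the sum of $I_v$ over all samples and copies. Given the history, a sample has
$\E I_v\le1$. For a copy of length $N$, write $p_j=\min(q^v_j,1-q^v_j)$. Then
\[
\E(I_v-N)_+\le\sum_jp_j\log\frac1{2p_j}\le\sum_j\frac{1/2-p_j}{\ln2}\le2 .
\]
Since $\ell$ is the total length of the copies, $\E(I_{\rm root}-\ell)_+$ is at most twice the expected
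number of calls. Finally, given $q$, the variable $I_{\rm root}$ is a sum of $B$ independent terms of
bounded variance, and its mean is $\sum_jH(q_j)$. Thus $\E|I_{\rm root}-\sum_jH(q_j)|=O(\sqrt B)$, and
the third item follows.
\end{proof}

\subsection{The full construction}

Let $S,\cO,y,m$ be as in Theorem~\ref{thm:main}. We may assume that $\epsilon<1/4$. Put
$\alpha=\epsilon/8$, take $k$ from Lemma~\ref{lem:kernel}, and let $B$ be the largest power of $k$ that is
at most $\sqrt n$. Set
\[
M=\lceil 2n\ln n/B\rceil,\qquad T=MB,\qquad L=n^{3/4+\epsilon/2}.
\]
When $S_\rho\ne\emptyset$, let $p_i(\rho)$ be the fraction of words in $S_\rho$ whose $i$th bit is $1$.
If $\rho$ fixes coordinate $i$, put $\hat p_i(\rho)=p_i(\rho)$. Otherwise put
$\hat p_i(\rho)=\cO(\rho^1)/(\cO(\rho^0)+\cO(\rho^1))$, where $\rho^b$ is $\rho$ with coordinate $i$ set
to $b$. Then $|\hat p_i(\rho)-p_i(\rho)|\le n^{-2}$, and the two numbers are equal whenever
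$p_i(\rho)\in\{0,1\}$.

\paragraph{One trial:} The randomness of a trial consists of independent uniform indices
$i_1,\ldots,i_T\in[n]$, a tree of matrices for each of $M$ batches, a pad of $T$ uniform bits, and the
coins used by $\Embed$ and $\Move$. The tape is $y$, extended by zeros to length $T$, plus the pad
modulo $2$. Start with $\rho_0=*^n$. Batch $s$ consists of the steps $j=(s-1)B+1,\ldots,sB$, and is
handled as follows.
\begin{itemize}
\item {\bf Propose:} Put $q_j=\hat p_{i_j}(\rho_{(s-1)B})$ for each step $j$ of the batch. Run $\Embed$ on
these $B$ biases, with the matrices of the batch, continuing on the tape. Let $z_j$ be the output bits and
$\ell_s$ the number of tape bits read.
\item {\bf Correct:} For each step $j$ of the batch in order, put
$v_j=\Move(z_j,q_j,\hat p_{i_j}(\rho_{j-1}))$. Obtain $\rho_j$ from $\rho_{j-1}$ by setting coordinate
$i_j$ to $v_j$.
\end{itemize}
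The record $\tau_s$ of the batch consists of the record of $\Embed$ and the list of steps with
$v_j\ne z_j$. Note that $S_{\rho_j}$ is never empty, and that a coordinate that is visited again keeps
its value.

Let $s^*$ be the first batch for which $\ell_1+\cdots+\ell_{s^*}\ge m$, and let $\rho^*=\rho_{s^*B}$. The
trial is \emph{good} if $s^*$ exists, the records have total length at most $L$, and
$\log\cO(\rho^*)\ge n^{3/4+\epsilon}/2$.

\begin{lemma}\label{lem:trial}
A trial is good with probability $1-o(1)$, uniformly in $S$, $\cO$ and $y$.
\end{lemma}

\begin{proof}
Consider the \emph{ideal} trial, in which the last argument of $\Move$ in the correction step is the
exact marginal $p_{i_j}(\rho_{j-1})$. In both trials the tape is uniform. By Lemma~\ref{lem:basic}, $z_j$
has distribution $\Ber(q_j)$ given all the indices and the earlier bits $z_{j'}$ and $v_{j'}$. If the two
trials use the same variables $\xi$, then they first disagree at step $j$ with probability at most $n^{-2}$.
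Since $Tn^{-2}=o(1)$, it is enough to analyze the ideal trial.

There, $v_j$ has distribution $\Ber(p_{i_j}(\rho_{j-1}))$ given the indices and the earlier values. So
the sequence $(\rho_j)$ is distributed as if we revealed the coordinates $i_1,i_2,\ldots$ of a uniform word
of $S$, chosen independently of the indices. In particular, for each $i$ the sequence $p_i(\rho_j)$ is a
martingale with values in $[0,1]$. The index $i_j$ is uniform and independent of
$\rho_0,\ldots,\rho_{j-1}$. Thus, for a step $j$ of batch $s$,
\begin{align*}
\E\bigl(p_{i_j}(\rho_{j-1})-p_{i_j}(\rho_{(s-1)B})\bigr)^2
&=\frac1n\sum_{i}\E\bigl(p_i(\rho_{j-1})-p_i(\rho_{(s-1)B})\bigr)^2\\
&\le\frac1n\sum_{i}\E\bigl(p_i(\rho_{sB})-p_i(\rho_{(s-1)B})\bigr)^2 .
\end{align*}
Martingale increments are orthogonal, so the last expression sums to at most $1/4$ over all batches.
Hence the first expression sums to at most $B/4$ over all steps. Put $d_j=|p_{i_j}(\rho_{j-1})-q_j|$. By
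the Cauchy--Schwarz inequality,
\[
\frac1T\sum_{j=1}^T\E\,d_j\le\delta:=\sqrt{\frac B{4T}}+n^{-2}.
\]
The expected number of steps with $v_j\ne z_j$ is $\sum_j\E\,d_j\le T\delta$.

Define the \emph{waste} of batch $s$ as
\[
w_s=\bigl(\log|S_{\rho_{(s-1)B}}|-\log|S_{\rho_{sB}}|-\ell_s\bigr)_+ .
\]
At step $j$, the quantity $\log|S_\rho|$ drops by minus the logarithm of the conditional probability of
$v_j$. Given $i_j$ and the earlier indices and values, this drop has mean $H(p_{i_j}(\rho_{j-1}))$ and
bounded variance. The total drop in a batch therefore differs from the sum of these means by
$O(\sqrt B)$ in expected absolute value. Also $H(p_{i_j}(\rho_{j-1}))\le H(q_j)+H(d_j)$, because
$|H(a)-H(b)|\le H(|a-b|)$ for $a,b\in[0,1]$. With sums taken over the steps of batch $s$, this gives
\[
\E\,w_s\le O(\sqrt B)+\sum_j\E H(d_j)+\E\Bigl(\sum_jH(q_j)-\ell_s\Bigr)_+ .
\]
Given everything that happened before batch $s$, its biases $q_j$ are independent uniform samples from a
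fixed list of $n$ numbers. They are independent of the matrices of the batch and of the unread tape. So
the third item of Lemma~\ref{lem:basic} applies. Summing over the batches and using the concavity of $H$,
\[
\E\sum_{s=1}^M\bigl(w_s+|\tau_s|\bigr)
=O\bigl(MB^{1/2+7\alpha}+TH(\delta)+T\delta\log n\bigr)
=O\bigl(n^{3/4+7\alpha/2}\log n\bigr)=o(L).
\]
By Markov's inequality, $\sum_s(w_s+|\tau_s|)\le L$ with probability $1-o(1)$. With probability at least
$1-1/n$ every coordinate is visited, and then $|S_{\rho_T}|=1$. Suppose that both events occur. Then
$\sum_s\ell_s\ge\log|S|-L\ge m$, so $s^*$ exists. The first $s^*$ batches read at most $m+B$ bits, and
therefore
\[
\log|S_{\rho^*}|\ge\log|S|-(m+B)-L\ge n^{3/4+\epsilon}-2L .
\]
Hence the trial is good.
\end{proof}

A trial tosses $\poly(n)$ biased coins. We simulate each of them with $n$ fair bits, keeping the biases
$0$ and $1$ exact. This changes the distribution of the trial by $\poly(n)2^{-n}$ in statistical distance.
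So a trial is determined by $\poly(n)$ random bits and is good with probability at least $1/2$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The string $R$ consists of the random bits of $n^c+1$ independent trials, and an independent function $f$
from Lemma~\ref{lem:list}.

The algorithm $\Inv$ runs the trials and selects the first good one. Let $\sigma$ encode the number of
this trial, the value $s^*$, and the records $\tau_1,\ldots,\tau_{s^*}$. Then $|\sigma|=O(L)$, while
$\log|S_{\rho^*}|\ge n^{3/4+\epsilon}/2-1$. The oracle $\cO$ provides a counting oracle for $S_{\rho^*}$,
and the hypothesis of Lemma~\ref{lem:list} holds for this set and $\sigma$. The algorithm returns a word
$x\in S_{\rho^*}$ with $\Read_f(x)=\sigma$.

To compute $h_R(x)$, first compute $\Read_f(x)$, which names a trial and gives its records. For
$j\le s^*B$, put $v_j=x_{i_j}$ and flip the listed steps to obtain $z_j$. Recover the tape bits of each
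batch by Lemma~\ref{lem:basic}, and add the pad. Truncate the result, or extend it by zeros, to length
$n$. If any of this fails to parse, return $0^n$. This computation does not use $S$, $\cO$ or $m$.

The word returned by $\Inv$ agrees with $\rho^*$, so $h_R$ recovers all the tape bits read in the first
$s^*$ batches. Its output therefore begins with $y$. The probability that no trial is good is at most
$2^{-n^c-1}$. Since $\rho^*$ is independent of $f$, Lemma~\ref{lem:list} fails with probability at most
$2^{-n^c-1}$.
\end{proof}

\subsection{Codes for constrained memories}\label{sec:codes}

\begin{proof}[Proof of Theorem~\ref{thm:codes}]
Run the counting algorithm $O(n)$ times and take the median, so that it errs with probability at most
$2^{-6n}$. There are at most $2^{4n}$ triples $(j,w,\rho)$. Hence, except with probability $2^{-2n}$, one
random choice of its coins gives a counting oracle for every set $S(j,w)$. Fix these coins, and draw $R$
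as in Theorem~\ref{thm:main} with $c=2$. To write $y$ over $w$ in round $j$, run $\Inv$ on $S(j,w)$. (If
$m_j<n^{3/4+\epsilon}$, write any word of $S(j,w)$.) To read, output the appropriate prefix of $h_R(x)$.
There are at most $2^{3n}$ triples $(j,w,y)$, so all of them succeed except with probability
$2^{3n-n^2}$. The new word lies in $X_j$, so the next round can proceed.
\end{proof}

If one set of words serves as $X_j$ for every $j\ge1$ and contains $w_0$, then the code for a single round
can be used forever. We give three applications.

\paragraph{Write-once memory.} The capacity region consists of the rate vectors that satisfy
$R_j\le H(p_j)\prod_{i<j}(1-p_i)$, where $p_1,\ldots,p_{t-1}\in[0,1/2]$ and $p_t=1/2$ \cite{Hee85,FV99}. Put
$n_0=n$ and $n_j=n_{j-1}-\lfloor p_jn_{j-1}\rfloor$, and let $X_j$ be the set of words with exactly $n_j$
zeros. Each $|S(j,w)_\rho|$ is zero or a binomial coefficient, so this schedule is tractable. Since
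$n_{j-1}\ge n\prod_{i<j}(1-p_i)$,
\[
\log|S(j,w)|=\log\binom{n_{j-1}}{\lfloor p_jn_{j-1}\rfloor}\ge nR_j-O(\log n).
\]
The total loss in rate is $O(tn^{-1/4+\epsilon})$. After adjusting $\epsilon$, a gap $\gamma$ is reached at
length $O((t/\gamma)^{4+\epsilon})$.

\paragraph{Arbitrary patterns of change.} Let $P\subseteq\bits^n$, and allow $w\to x$ when $w\oplus x\in P$.
No code stores more than $\log|P|$ bits per write. If the intersections of $P$ with subcubes can be
approximately counted, we take $X_j=\bits^n$ and store $\log|P|-n^{3/4+\epsilon}$ bits per write,
indefinitely. Hamming balls give write-efficient memories, and words without two adjacent ones give
write-isolated memories. In both cases exact counting is elementary. We can also let $P$ be the set of
patterns within a budget when every cell has its own cost \cite{Dye03}, the matchings of any graph
\cite{JS89}, or the independent sets of any matroid with an efficient independence test \cite{ALOV19}. Each
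of these classes is closed under fixing coordinates.

\paragraph{Rank modulation.} Here the memory assigns distinct ranks in $[N]$ to $N$ cells. Let $A$ be any
$N\times N$ matrix of zeros and ones, and allow a cell of rank $a$ to move to rank $b$ when $A_{ab}=1$. Every
state has exactly $\mathrm{per}(A)$ successors. Write the ranks in binary, so that $n=N\lceil\log N\rceil$.
Fixing some of the bits deletes edges from the bipartite graph between cells and new ranks. The number of
perfect matchings that remain can be approximated by the algorithm of Jerrum, Sinclair and Vigoda
\cite{JSV04}. We thus store $\log\mathrm{per}(A)-N^{3/4+\epsilon}$ bits per write, while no code stores more
than $\log\mathrm{per}(A)$.

\section{A lower bound on the loss}

We now prove Theorem~\ref{thm:lower}. The hard set is a product of $N$ random codes whose sizes are
unknown to $h$. An algorithm with few queries has to discover the blocks of its output one after another.
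We show that if it loses few bits, then the sizes of the codes can almost be read from its output and the
order of discovery. A counting argument shows that no solution carries so much information.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We give a distribution over instances on which every fixed function $h$ and deterministic algorithm
succeed with probability at most $1/8+o(1)$. The theorem follows by averaging. We may assume that the
algorithm queries its own output, and so makes at most $Q=n^c+1$ queries. Set
\[
D=\lceil10\log n\rceil,\quad \Lambda=Q2^D+1,\quad w=\lceil2\log(n\Lambda)\rceil+14,\quad
N=\Bigl\lfloor\sqrt{n/(56w)}\Bigr\rfloor,\quad b=56Nw .
\]
Then $w=\Theta(\log n)$ and $Nb\le n$. We use $N$ blocks of $b$ coordinates. The other coordinates are fixed
to zero and ignored.

\medskip\noindent\emph{The instances.} Let $e_*$ be the most common coordinate sum among the vectors in
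$\{b/4+1,\ldots,3b/4\}^N$. Choose $e=(e_1,\ldots,e_N)$ uniformly among the vectors with this sum, of which
there are at least $(b/2)^N/n$. Let $C_i$ contain each word of $\bits^b$ independently with probability
$2^{e_i-b}$, and put $S=C_1\times\cdots\times C_N$. Let $m=e_*-1-N$, and let $y$ be uniform in $\bits^m$.

The oracle returns a product of one number for each block. If the query fixes $a\le e_i-D$ coordinates of
block $i$, this number is $2^{e_i-a}$. Otherwise the oracle \emph{inspects}, one at a time, the at most
$2^{b-e_i+D}$ words of the block that agree with the query, and uses the exact count. By the Chernoff bound,
a count of expectation at least $2^D$ is within a factor $1\pm n^{-4}$ of its expectation, except with
probability $2e^{-n^2/3}$. By the union bound, with probability $1-o(1)$ this is a counting oracle for $S$
and $\log|S|\ge e_*-1=m+N$. Discarding the other instances changes the probability of success by $o(1)$, so
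we analyze the distribution without conditioning. We say that a word of $C_i$ is \emph{found} at the moment
when it is first inspected. All blocks of a correct output are found, in some order $\pi$.

Let $F=\{x\in\bits^{Nb}\mid h(x)=y\}$. With probability at least $15/16$ over $y$ we have
$|F|\le2^{Nb-m+4}$. Fix such a $y$, with $F\neq\emptyset$. For $x\in F$ and an order $\pi$ of the blocks, let
$\nu_i$ be the probability that a uniform word of $F$ agrees with $x$ in block $i$, given that it agrees with
$x$ in the blocks that precede $i$ in $\pi$. Put $a_i=a_i(x,\pi)=b+\log\nu_i$. These numbers do not depend on
$e$ or $S$, and
\begin{equation}\label{eq:sum}
\sum_ia_i=Nb-\log|F|\ge e_*-N-5 .
\end{equation}

\medskip\noindent\emph{The output reveals the sizes.} Give the pair $(x,\pi)$ the weight
$\prod_i\max(1,2^{a_i-e_i})$. We claim that for fixed $e$ and $\pi$, the words $x\in F$ whose blocks are all
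found, in the order $\pi$, have expected total weight at most $\Lambda^N$.

Fix values for the first $r$ blocks of $\pi$ that occur together in $F$, and condition on the history up to
the moment when the last of them is found. Let $i$ be the next block, and let $\nu(v)$ be the conditional
probability in $F$ that this block equals $v$. A word $v$ that is first inspected after that moment lies in
$C_i$ with probability $2^{e_i-b}$, independently of everything that precedes its inspection. It contributes
the factor $\max(1,2^{b-e_i}\nu(v))$. The expected sum of these factors over the words found later is thus
at most
\[
\E\sum_{v\text{ inspected}}\bigl(2^{e_i-b}+\nu(v)\bigr)\le Q2^D+1=\Lambda .
\]
Downward induction on $r$ shows that the product of the factors of the last $N-r$ blocks, summed over all
continuations found in the order $\pi$, has conditional expectation at most $\Lambda^{N-r}$. The case $r=0$
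is the claim.

By Markov's inequality, with probability at least $15/16$ every pair $(x,\pi)$ that is found has weight at
most $16N!\Lambda^N$, and so $\sum_i(a_i-e_i)_+\le N\log(N\Lambda)+4$. Together with \eqref{eq:sum}, this
shows that a correct output and its order satisfy
\begin{equation}\label{eq:close}
\sum_i|a_i-e_i|=2\sum_i(a_i-e_i)_++e_*-\sum_ia_i\le Nw .
\end{equation}

\medskip\noindent\emph{No solution reveals the sizes.} The number of integer vectors within $\ell_1$
distance $Nw$ of a given point is at most $(N(2w+1))^N/N!\le(7w)^N$, because their unit cubes lie in an
$\ell_1$ ball of radius $N(w+1/2)$. Hence a fixed pair $(x,\pi)$ satisfies \eqref{eq:close} with probability
at most $n(14w/b)^N$ over $e$. Given $e$, the word $x$ lies in $S$ with probability $2^{e_*-Nb}$. The
expected number of pairs $(x,\pi)$ with $x\in F\cap S$ that satisfy \eqref{eq:close} is therefore at most
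\begin{equation}\label{eq:count}
|F|\cdot N!\cdot2^{e_*-Nb}\cdot n(14w/b)^N\le32n\cdot N!\cdot(28w/b)^N\le32n2^{-N}=o(1).
\end{equation}
So the algorithm succeeds with probability at most $1/16+1/16+o(1)$. As $N=\Theta(\sqrt{n/\log n})$, the
first statement follows.

\medskip\noindent\emph{Prefix queries.} Now take $b=56w$ and $N=\lfloor n/b\rfloor$. For every string $u$ of
$i-1$ blocks draw an independent random code $C_u$ of density $2^{e_i-b}$. Let $S$ consist of the words in
which each block belongs to the code indexed by the blocks before it. On a prefix query, the oracle inspects
the complete blocks from left to right, and returns $0$ as soon as one of them is not in its code. Otherwise
it treats the first incomplete block as before, and uses the number $2^{e_i}$ for each later block $i$. (It
answers all other queries exactly.) The same Chernoff bound, with a union bound over $2^{O(n)}$ counts, shows
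that this is a counting oracle with probability $1-o(1)$. A word of $C_u$ is inspected only after all blocks
of $u$ have been found. Hence $\pi$ is always the left to right order. The rest of the argument is unchanged,
except that the factor $N!$ disappears from \eqref{eq:count}. The bound $32n2^{-N}$ therefore still holds, now
with $N=\Theta(n/\log n)$.
\end{proof}

\section{Discussion}

We have shown that approximate counting suffices for writing on a constrained memory at nearly the optimal
rate. The smallest loss achievable for all sets in polynomial time lies between $\sqrt{n/\log n}$ and
$n^{3/4+\epsilon}$, and we do not know the correct exponent. Our analysis balances the $\sqrt B$ bits that
polarization loses in a batch against the cost of the corrections. Improving either would lower the exponent.
Particular memories, such as WOM, may of course allow a much smaller loss, since the lower bound concerns
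black-box methods only.

A second question is to remove the random string $R$. Some dependence on the family of sources is
unavoidable: for any fixed $h$, the larger of the two sets on which the first bit of $h$ is constant is a huge
source on which inversion fails. When fresh cells are available, one can adapt the idea of \cite{Shp12} of
keeping the description of the hash function in the memory. In each round the writer draws $R$, checks that it
works for polynomially many blocks, and stores it once for all of them. For WOM this gives a zero-error code of
length $\poly(t/\gamma)$ with an explicit decoder, and a randomized encoder that runs in expected polynomial
time. It would be interesting to have a fully deterministic version of Theorem~\ref{thm:codes} for a broad class
of constraints.

\begin{thebibliography}{BGNRS18}

\bibitem[AZ89]{AZ89} R.~Ahlswede and Z.~Zhang. Coding for write-efficient memory.
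\emph{Information and Computation}, 83, 1989.

\bibitem[AGR24]{AGR24} N.~Anari, R.~Gao and A.~Rubinstein. Parallel sampling via counting.
In \emph{STOC}, 2024. arXiv:2408.09442.

\bibitem[ALOV19]{ALOV19} N.~Anari, K.~Liu, S.~Oveis Gharan and C.~Vinzant. Log-concave polynomials II:
high-dimensional walks and an FPRAS for counting bases of a matroid. In \emph{STOC}, 2019.

\bibitem[Ar{\i}10]{Ari10} E.~Ar{\i}kan. Source polarization. In \emph{ISIT}, 2010.

\bibitem[BGNRS18]{BGNRS18} J.~B{\l}asiok, V.~Guruswami, P.~Nakkiran, A.~Rudra and M.~Sudan.
General strong polarization. In \emph{STOC}, 2018.

\bibitem[BS13]{BS13} D.~Burshtein and A.~Strugatski. Polar write once memory codes.
\emph{IEEE Trans. Inform. Theory}, 59, 2013. arXiv:1207.0782.

\bibitem[CKVY20]{CKVY20} Y.~M. Chee, H.~M. Kiah, A.~Vardy and E.~Yaakobi. Explicit and efficient WOM codes
of finite length. \emph{IEEE Trans. Inform. Theory}, 66, 2020.

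\bibitem[CZ93]{CZ93} G.~Cohen and G.~Z\'emor. Write-isolated memories (WIMs).
\emph{Discrete Mathematics}, 114, 1993.

\bibitem[DIRR09]{DIRR09} N.~Dedi\'c, G.~Itkis, L.~Reyzin and S.~Russell. Upper and lower bounds on black-box
steganography. \emph{J. Cryptology}, 22, 2009. arXiv:0806.0837.

\bibitem[Dye03]{Dye03} M.~Dyer. Approximate counting by dynamic programming. In \emph{STOC}, 2003.

\bibitem[EYJB15]{EYJB15} E.~En Gad, E.~Yaakobi, A.~Jiang and J.~Bruck. Rank-modulation rewrite coding for
flash memories. \emph{IEEE Trans. Inform. Theory}, 61, 2015. arXiv:1312.0972.

\bibitem[FHMV21]{FHMV21} A.~Fazeli, H.~Hassani, M.~Mondelli and A.~Vardy. Binary linear codes with optimal
scaling: polar codes with large kernels. \emph{IEEE Trans. Inform. Theory}, 67, 2021.

\bibitem[FV99]{FV99} F.-W. Fu and A.~J. Han Vinck. On the capacity of generalized write-once memory with state
transitions described by an arbitrary directed acyclic graph. \emph{IEEE Trans. Inform. Theory}, 45, 1999.

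\bibitem[GS12]{GS12} A.~Gabizon and R.~Shaltiel. Invertible zero-error dispersers and defective memory with
stuck-at errors. In \emph{APPROX--RANDOM}, 2012.

\bibitem[GRY22]{GRY22} V.~Guruswami, A.~Riazanov and M.~Ye. Ar{\i}kan meets Shannon: polar codes with
near-optimal convergence to channel capacity. \emph{IEEE Trans. Inform. Theory}, 68, 2022. arXiv:1911.03858.

\bibitem[Hee85]{Hee85} C.~Heegard. On the capacity of permanent memory.
\emph{IEEE Trans. Inform. Theory}, 31, 1985.

\bibitem[HLA02]{HLA02} N.~Hopper, J.~Langford and L.~von Ahn. Provably secure steganography.
In \emph{CRYPTO}, 2002.

\bibitem[JS89]{JS89} M.~Jerrum and A.~Sinclair. Approximating the permanent.
\emph{SIAM J. Comput.}, 18, 1989.

\bibitem[JSV04]{JSV04} M.~Jerrum, A.~Sinclair and E.~Vigoda. A polynomial-time approximation algorithm for the
permanent of a matrix with nonnegative entries. \emph{J. ACM}, 51, 2004.

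\bibitem[JVV86]{JVV86} M.~Jerrum, L.~Valiant and V.~Vazirani. Random generation of combinatorial structures from
a uniform distribution. \emph{Theoretical Computer Science}, 43, 1986.

\bibitem[KU10]{KU10} S.~B. Korada and R.~Urbanke. Polar codes are optimal for lossy source coding.
\emph{IEEE Trans. Inform. Theory}, 56, 2010.

\bibitem[LJ13]{LJ13} Q.~Li and A.~Jiang. Polar codes are optimal for write-efficient memories.
In \emph{Allerton}, 2013.

\bibitem[Mon08]{Mon08} A.~Montanari. Estimating random variables from random sparse observations.
\emph{European Trans. Telecommunications}, 19, 2008.

\bibitem[RT12]{RT12} P.~Raghavendra and N.~Tan. Approximating CSPs with global cardinality constraints using SDP
hierarchies. In \emph{SODA}, 2012.

\bibitem[RS82]{RS82} R.~L. Rivest and A.~Shamir. How to reuse a ``write-once'' memory.
\emph{Information and Control}, 55, 1982.

\bibitem[Shp12]{Shp12} A.~Shpilka. Capacity achieving multiwrite WOM codes. arXiv:1209.1128, 2012.

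\bibitem[TV00]{TV00} L.~Trevisan and S.~Vadhan. Extracting randomness from samplable distributions.
In \emph{FOCS}, 2000.

\end{thebibliography}

\end{document}
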